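\documentclass[10pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{defi}[theo]{Definition}

\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}
\newcommand\Z{\mathbb{Z}}
\newcommand\cF{\mathcal{F}}
\newcommand\cK{\mathcal{K}}
\newcommand\cV{\mathcal{V}}
\newcommand\cY{\mathcal{Y}}
\newcommand\eps{\varepsilon}
\newcommand\ket[1]{|#1\rangle}

\title{Optimal control time for an oscillator coupled to qubits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We determine, up to logarithmic factors, the time needed to perform an arbitrary unitary operation on the $d$ lowest levels of a harmonic oscillator which is controlled through a linear coupling to qubits. With one qubit, every such operation is realized at fixed accuracy by $O(d^2\log d)$ conditional displacements of total duration $O(d\log d)$. Most operations need a time of order at least $d/\log d$, however strong and fast the controls on the qubit may be. More generally, if the qubits span a space of dimension $D\le \sqrt d$ and at most $E$ photons are present during the process, the optimal time is $d^2/(D^2\sqrt E)$ up to logarithms, for $E$ between about $d$ and $(d/D)^2$. The last section gives the corresponding optimal time for the Jaynes--Cummings model.
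\end{abstract}

\tableofcontents

\parindent=0pt
\parskip 8pt

\section{Introduction.}\label{s1}

Since the work of Law and Eberly \cite{LE}, a standard way to control a quantum oscillator has been to couple it to a two level system. Cavity modes and the vibrations of trapped ions are operated in this manner, see the survey \cite{ISA}. Two basic couplings are linear in the field: the Jaynes--Cummings interaction, and the spin dependent force, whose evolution is called a conditional displacement.

Either coupling, combined with rotations of the qubit, gives access to all unitary operators on the span of the first $d$ Fock states. For the Jaynes--Cummings interaction, constructions are due to Mischuck and M\o lmer \cite{MM} and to Liu, Sinanan-Singh, Kearney, Mintzer and Chuang \cite{LSK}. It is pointed out in \cite{MM} that the analytic sequences given there are very long and need not be optimal in time. The numerical results of \cite{HKD} indicate that a number of pulses quadratic in $d$ is enough. For conditional displacements, universality is shown by Eickbusch et al.\ \cite{Eic} with a commutator argument, and the circuits are then found numerically. Particular gates are compiled with product formulas in \cite{Kan}.

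Sharp costs are known for two simpler tasks. Hong and Huh \cite{HH} treat gates which are functions of a single quadrature. Furches and Ortiz Marrero \cite{FO} show that transferring $\log_2 d$ qubits into the oscillator takes a total displacement of order $\sqrt d$, up to logarithms. Singh \cite[Section 3.4]{Sin} asks for a constructive theory involving both quadratures. Polynomial gate counts are available when interactions nonlinear in the field are allowed \cite{Kra}, \cite{Rud}, and the dependence of the minimal time on the dimension has been studied for other systems in \cite{Lee}. For a general unitary operator and a linear coupling, we know of no earlier proof of a nearly optimal gate count or time, and of no lower bound on the time beyond the order $\sqrt d$.

This article settles both questions up to logarithmic factors. The answer depends on the number of photons that one is willing to create during the process, and on the number of control qubits. We obtain both dependences.

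We begin with the model. In $L^2(\R)$, let $q$ and $p$ be the position and the momentum, $a=(q+ip)/\sqrt2$ and $N=a^*a$. Let $h_0,h_1,\dots$ be the Hermite functions and $\cF_d$ the span of $h_0,\dots,h_{d-1}$. The unitary group of $\cF_d$ is denoted by $U(d)$. The control qubits form a \emph{register} $\C^D$, where $D\ge2$ is always a power of $2$. Its initial state is $e_0=\ket{0\cdots0}$, and $Z$ is the Pauli matrix $\sigma_z$ of its first qubit. The full space is $\C^D\otimes L^2(\R)$. We write $\Pi_E$ for the spectral projection $1(N<E)$, and $\iota$ for the isometry $\psi\mapsto e_0\otimes\psi$ defined on $\cF_d$.

\begin{defi}\label{d1.1}
A protocol of duration $T$ is given by a unitary matrix $\Theta$ on $\C^D$ and a piecewise continuous matrix function $G$ on $[0,T]$ with $\Vert G(t)\Vert\le1$. Its result is $W=(\Theta\otimes I)\,W(T,0)$, where $W(t,s)$ is the propagator of
\begin{equation}\label{1.1}
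H(t)=G(t)\otimes a^*+G(t)^*\otimes a .
\end{equation}
A circuit of size $m$ and duration $\sum|t_j|$ is a product
\begin{equation}\label{1.2}
W=\Theta_m\, e^{it_mZ\otimes X_m}\,\Theta_{m-1}\cdots\Theta_1\, e^{it_1Z\otimes X_1}\,\Theta_0,
\end{equation}
where the $\Theta_j$ are unitary matrices acting on the register, $t_j\in\R$ and $X_j\in\{q,p\}$.
\end{defi}

A drive acting on the register alone, of any strength, is removed by passing to the interaction picture. This only conjugates $G(t)$. Such drives, and instantaneous operations on the register, are therefore included in Definition \ref{d1.1} at no cost. In particular, a circuit is a protocol with the same duration.

\begin{defi}\label{d1.2}
A protocol implements $U\in U(d)$ within $\eps$ if $\Vert W\iota-\iota U\Vert\le\eps$. It uses fewer than $E$ photons if
\begin{equation}\label{1.3}
\Vert(I-\Pi_E)W(t,0)\iota\Vert\le d^{-3},\qquad 0\le t\le T.
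\end{equation}
\end{defi}

Throughout, the letters $C$ and $c$ and the symbol $O(\cdot)$ refer to universal positive constants. Our first result is the construction.

\begin{theo}\label{t1.3}
Let $d\ge2$ and $0<\eps\le1/10$. Set $\Lambda=\log(d/\eps)$ and $n=d+\Lambda^2$. Suppose that $D\le\sqrt n$ and $\sqrt n\le R\le n/D$. Then every $U\in U(d)$ is implemented within $\eps$ by a circuit which uses fewer than $CR^2\Lambda^2$ photons and satisfies
\begin{equation}\label{1.4}
\text{size}\le C\,\frac{n^2\Lambda}{D^2},\qquad \text{duration}\le C\,\frac{n^2\Lambda}{D^2R}.
\end{equation}
\end{theo}

With one qubit and $R=n/2$, the size is $O(n^2\Lambda)$ and the duration is $O(n\Lambda)$. The next theorem shows that (\ref{1.4}) cannot be improved by more than logarithms, for any value of $R$. Its first part holds for all protocols, with no restriction on the number of pulses.

\begin{theo}\label{t1.4}
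There are universal constants $c>0$ and $d_0$ with the following property. Let $d\ge d_0$ and $D\le\sqrt d$. For all $U\in U(d)$ outside a set of Haar measure at most $2^{-d^2}$:

i) Every protocol of duration $T$ which implements $U$ within $1/10$ and uses fewer than $E$ photons satisfies
\begin{equation}\label{1.5}
T\sqrt E\ \ge\ \frac{c\,d^2}{D^2\log^2d}.
\end{equation}
ii) Every circuit of duration at most $d^{10}$ which implements $U$ within $1/10$ has size at least $c\,d^2/(D^2\log d)$.
\end{theo}

Let $T^*(d,D)$ be the infimum of the times $T$ such that every $U\in U(d)$ is implemented within $1/10$ by a protocol of duration $T$, with no constraint on the photon number.

\begin{theo}\label{t1.5}
For $d\ge d_0$ and every $D$,
\begin{equation}\label{1.6}
c\Big(\sqrt d+\frac d{D\log d}\Big)\le T^*(d,D)\le C\Big(\sqrt d+\frac dD\Big)\log d .
\end{equation}
\end{theo}

Thus, up to logarithms, one qubit needs a time $d$. Each further qubit halves this time, until it reaches $\sqrt d$ with about $\frac12\log_2d$ qubits. With one qubit, a time close to $d$ can be achieved for a typical $U$ only by passing through states with about $d^2$ photons. If the photon number stays close to $d$, the optimal time is about $d^{3/2}$.

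We do not remove the logarithmic gaps, and the constants are not tuned for small $d$. We also do not characterize the operators which are exactly of the form (\ref{1.2}), which is another part of the program of \cite{Sin}.

For the lower bound, we show that a protocol has only about $D^2T\sqrt E$ effective parameters, since over a short time its propagator is nearly a polynomial of low degree in $a$ and $a^*$. Counting arguments for time dependent Hamiltonians go back to Poulin, Qarry, Somma and Verstraete \cite{PQSV} and to Lloyd and Montangero \cite{LM}.

For the upper bound, we stretch $\cF_d$ along the $q$ axis and convert it into amplitudes carried by a row of narrow Gaussians, a comb similar to those of Gottesman, Kitaev and Preskill \cite{GKP}. A single function of $q$ then acts on all the teeth of the comb at once, and its duration does not depend on their number. This allows us to run the nearest neighbor network of Reck et al.\ \cite{Rec} and Clements et al.\ \cite{Cle} one whole layer at a time.

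Section \ref{s2} contains the estimates on the propagator and Section \ref{s3} the synthesis of functions of one quadrature. Theorems \ref{t1.3} and \ref{t1.4} are proved in Sections \ref{s4} and \ref{s5}. Theorem \ref{t1.5} and the application to the Jaynes--Cummings model are in Section \ref{s6}.

\section{Estimates on the propagator.}\label{s2}

If $E\ge1$ is an integer, $H(t)$ maps the range of $\Pi_E$ into that of $\Pi_{E+1}$, and $\Vert H(t)\Pi_E\Vert\le2\sqrt E$. Hence the terms of the Dyson series,
$$W_k(t,s)=(-i)^k\int_{s<t_1<\dots<t_k<t}H(t_k)\cdots H(t_1)\,dt_1\cdots dt_k,$$
satisfy
\begin{equation}\label{2.1}
\Vert W_k(t,s)\Pi_E\Vert\le\frac{(2(t-s))^k(E+k)^{k/2}}{k!}.
\end{equation}
The series converges on vectors with finitely many photons, also after multiplication by any power of $N$. Its sum extends to the unitary propagator $W(t,s)$. This justifies the computations below.

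\subsection{Growth of the photon number.}

The commutator of $a$ with $H(t)$ is bounded, so that field operators can be commuted through the propagator with Duhamel's formula. This argument is used by Amour, Lascar and Nourrigat \cite[Theorem 7.1]{ALN} for spins in the quantized electromagnetic field. The case $m=1$ below also appears in \cite{FO}.

\begin{prop}\label{p2.1}
Let $n\ge1$ and let $m\ge1$ be an integer. For every protocol and $\tau=t-s\ge0$,
\begin{equation}\label{2.2}
\Vert a^mW(t,s)\Pi_n\Vert\le(\sqrt n+\tau)^m .
\end{equation}
If $E\ge m+8(\sqrt n+\tau)^2$, then $\Vert(I-\Pi_E)W(t,s)\Pi_n\Vert\le e^{-m}$.
\end{prop}

{\it Proof.} We may take $s=0$. Let $\Psi$ be a unit vector in the range of $\Pi_n$ and set $f_m(t)=\Vert a^mW(t,0)\Psi\Vert$. Since $[a^m,H(t)]=mG(t)\otimes a^{m-1}$, Duhamel's formula gives
$$f_m(t)\le n^{m/2}+m\int_0^tf_{m-1}(t')\,dt',\qquad f_0=1.$$
Then (\ref{2.2}) follows by induction. Moreover,
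$$(a^*)^ma^m=N(N-1)\cdots(N-m+1)\ge(E-m)^m(I-\Pi_E).$$
Since $8>e^2$, this proves the second assertion. \hfill$\Box$

With $m=\lceil3\log d\rceil$, we see that
\begin{equation}\label{2.3}
\text{a protocol of duration $T$ uses fewer than $C(d+T^2)$ photons.}
\end{equation}

\subsection{Short time entropy.}

\begin{prop}\label{p2.2}
Let $1\le K\le E$ be integers. Let $\cY$ be the set of all operators $\Pi_E(\Theta\otimes I)W(t,s)\Pi_E$, where $\Theta$ and $G$ are arbitrary as in Definition \ref{d1.1} and $0\le t-s\le K/(20\sqrt E)$. Then $\cY$ contains a $2^{2-K}$-net, for the operator norm, with at most $\exp(CD^2K^3)$ elements.
\end{prop}

{\it Proof.} The function $k\mapsto\sqrt{E+k}/k$ is decreasing. For $k>K$, (\ref{2.1}) and $k!\ge(k/e)^k$ therefore give
$$\Vert W_k(t,s)\Pi_E\Vert\le\Big(\frac{2e(t-s)\sqrt{E+K}}K\Big)^k\le2^{-k}.$$
So we may truncate the Dyson series at the order $K$ with an error at most $2^{-K}$. The truncated series is a linear combination of words of length at most $K$ in $a$ and $a^*$, with matrix coefficients. After normal ordering and compression by $\Pi_E$, it belongs to the space spanned by the operators
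$$\Pi_E\big(A\otimes(a^*)^ia^j\big)\Pi_E,\qquad A\in M_D(\C),\quad i+j\le K.$$
This space does not depend on the protocol. It is stable under multiplication by $\Theta\otimes I$, and its real dimension is at most $\nu=2D^2(K+1)^2$. By comparison of volumes, its ball of radius $2$ has a $2^{-K}$-net with at most $(1+2^{K+2})^\nu$ points. Thus $\cY$ is covered by this number of balls of radius $2^{1-K}$. We pick one point of $\cY$ in each ball that meets $\cY$. \hfill$\Box$

\section{Functions of one quadrature.}\label{s3}

\subsection{Polynomials.}

The next proposition is the factorization underlying quantum signal processing, see \cite{LYC}, \cite{Haa} and, for matrices, \cite{LLL}. We give the proof because we need every factor to be a conditional displacement of a single qubit. It uses the matrix Fej\'er--Riesz theorem \cite{Ros}: a square matrix Laurent polynomial of degree at most $k$ which is nonnegative on $|w|=1$ equals $Q^*Q$ there, where $Q$ is a square matrix polynomial of degree at most $k$.

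We write $\C^D=\C^2\otimes\C^{D/2}$, and we decompose matrices into blocks accordingly.

\begin{prop}\label{p3.1}
Let $P(w)=\sum_{|j|\le\nu}P_jw^j$ have values in $M_{D/2}(\C)$, with $\Vert P(w)\Vert\le1$ for $|w|=1$. Let $\kappa>0$ and $X\in\{q,p\}$. There is a circuit $F(X)$ of size $2\nu$ and duration $\kappa\nu$, involving only the quadrature $X$, such that the upper left block of the unitary matrix $F(x)$ is $P(e^{i\kappa x})$. If $D=2$, one can take $F(x)\in SU(2)$.
\end{prop}

{\it Proof.} Write $I-P^*P=Q^*Q$ with $\deg Q\le2\nu$. The block column $V(w)$ with entries $w^\nu P(w)$ and $Q(w)$ is a polynomial $\sum_{j=0}^{2\nu}V_jw^j$, and it is an isometry for $|w|=1$. If $\nu\ge1$, the top coefficient of $V^*V=I$ gives $V_0^*V_{2\nu}=0$. The ranges of $V_0$ and $V_{2\nu}$ are thus orthogonal, and each has dimension at most $D/2$. So there is an orthogonal projection $\pi_1$ of rank exactly $D/2$ with $\pi_1V_0=0$ and $\pi_1V_{2\nu}=V_{2\nu}$. Then $(I-\pi_1+w^{-1}\pi_1)V$ is an isometric polynomial of degree at most $2\nu-1$.

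Repeating this argument, we arrive at a constant isometry. We complete it into a unitary matrix $\Theta_0$, of determinant $1$ if $D=2$. For $w=e^{i\kappa x}$, the first block column of
$$F(x)=\prod_{j=1}^{2\nu}e^{i\kappa x(2\pi_j-I)/2}\ \Theta_0=w^{-\nu}\prod_{j=1}^{2\nu}(I-\pi_j+w\pi_j)\ \Theta_0$$
is $w^{-\nu}V(w)$. Each $2\pi_j-I$ is unitarily equivalent to $Z$, so $F(X)$ is a circuit of the stated size and duration. \hfill$\Box$

\subsection{Analytic functions.}

The data will be kept in a subspace $\cK$ of the register. If $D=2$, we set $\cK=\C^2$. If $D\ge4$, we set $\cK=\ket0\otimes\C^{D/2}$, and the first qubit serves as workspace. In both cases,
$$\cK\simeq\C^2\otimes\C^r,\qquad r=\max(1,D/4).$$
We call $\C^2$ the \emph{coin} and $\C^r$ the \emph{memory}. Unless otherwise stated, Pauli matrices act on the coin, and $\sigma_z\ket0=\ket0$. A displacement conditioned on any one qubit of $\cK$ is a circuit of size $1$, since qubits can be exchanged at no cost.

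\begin{defi}\label{d3.2}
Let $0<\delta\le\rho$ and let $\Sigma\subset[-\rho,\rho]$ be compact. Set $\Sigma_\delta=\{z\in\C:{\rm dist}(z,\Sigma)<\delta\}$. A function $g$ from $\Sigma_\delta$ to the operators on $\cK$ is $(\rho,\delta)$-admissible on $\Sigma$ in each of the following cases.

a) $g=e^{if\sigma}$, where $\sigma$ is a Pauli matrix and $f$ is holomorphic, real at real points, with $|{\rm Im}\,f|\le1$.

b) $g$ is locally constant with values in $SU(2r)$.
\end{defi}

\begin{prop}\label{p3.3}
Let $g$ be $(\rho,\delta)$-admissible on $\Sigma$, let $X\in\{q,p\}$ and let $L\ge1$ be an integer. There is a circuit $W$ of size $O(L\rho/\delta)$ and duration $O(L/\delta)$, involving only the quadrature $X$, such that
\begin{equation}\label{3.1}
\Vert W\Psi-g(X)\Psi\Vert\le3e^{-L}\Vert\Psi\Vert,\qquad\Psi\in\cK\otimes{\rm Ran}\,1_\Sigma(X).
\end{equation}
\end{prop}

{\it Proof.} {\it Step 1.} Let $g_0:\Sigma_\delta\to M_{D/2}(\C)$ be holomorphic, bounded by $3$, and unitary at real points. Set $k=2L+3$. We use the classical cutoff functions of \cite[Section 1.3]{Hor}. Convolve the indicator function of the real $\delta/4$-neighborhood of $\Sigma$ with $k+2$ uniform probability densities on centered intervals of half length $\delta/(4k+8)$. The resulting function $\chi$ takes values in $[0,1]$, equals $1$ on $\Sigma$, and is supported within $\delta/2$ of $\Sigma$. It satisfies $|\chi^{(j)}|\le(Ck/\delta)^j$ for $j\le k$. By the Cauchy inequalities and the Leibniz formula,
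$$\Vert\chi g_0\Vert_\infty\le1,\qquad\Vert(\chi g_0)^{(k)}\Vert_\infty\le3(Ck/\delta)^k.$$
We extend $\chi g_0$ from $[-2\rho,2\rho]$ with period $4\rho=2\pi/\kappa$.

Let $J$ be the convolution with the Jackson kernel of degree at most $\nu$. This kernel is a probability density with first absolute moment $O(1/\kappa\nu)$. Hence $\Vert(I-J)u\Vert_\infty\le C\Vert u'\Vert_\infty/(\kappa\nu)$ for every matrix valued periodic $C^1$ function $u$. The function $\chi g_0-(I-J)^k(\chi g_0)$ is a trigonometric polynomial of degree at most $\nu$. For a suitable $\nu=O(k/\kappa\delta)$, its distance to $\chi g_0$ is at most $\beta=3e^{-k}$. Dividing it by $1+\beta$, we get $P$ with $\Vert P\Vert\le1$ everywhere and $\Vert P(e^{i\kappa x})-g_0(x)\Vert\le2\beta$ on $\Sigma$.

Let $F$ be given by Proposition \ref{p3.1}. Its size and duration are as required. For $x\in\Sigma$ and a unit vector $v\in\C^{D/2}$,
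\begin{equation}\label{3.2}
\big\Vert F(x)(\ket0\otimes v)-\ket0\otimes g_0(x)v\big\Vert^2=2-2\,{\rm Re}\,\langle P(e^{i\kappa x})v,g_0(x)v\rangle\le4\beta\le e^{-2L}.
\end{equation}

{\it Step 2.} If $D\ge4$, we take $g_0=g$, and (\ref{3.2}) implies (\ref{3.1}).

Suppose that $D=2$. In case a), we may assume that $\sigma=\sigma_z$, and we take $g_0=e^{if}$. The norm of the difference of two matrices in $SU(2)$ equals the norm of its first column. So (\ref{3.2}) gives $\Vert F(x)-e^{if(x)\sigma_z}\Vert\le e^{-L}$ on $\Sigma$. In case b), Euler angles express $g$ as a product of three functions of type a), with $f$ real and locally constant. \hfill$\Box$

\section{Construction of the circuits.}\label{s4}

\subsection{Parameters.}

Theorem \ref{t1.3} will be deduced from the following statement, in which $\iota$ is defined on $\cF_n$.

\begin{prop}\label{p4.1}
There is a universal constant $L_0$ with the following property. Let $L\ge L_0$ and $n\ge L^2$ be integers and set $\eta=e^{-L}$. Suppose that $D\le\sqrt n$ and $\sqrt n\le R\le n/D$. For every $U\in U(n)$, there is a circuit $W$ of size $O(Ln^2/D^2)$ and duration $O(Ln^2/(D^2R))$ such that, for some $E=O(L^2R^2)$,
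$$\Vert W\iota-\iota U\Vert=O(n\eta),\qquad\sup_t\Vert(I-\Pi_E)W(t,0)\iota\Vert=O(n\eta).$$
\end{prop}

We fix these parameters for the rest of the section. They satisfy
\begin{equation}\label{4.1}
\frac nR\le R\le\frac{n^2}{D^2R},\qquad L^2\le n\le R\sqrt n\le\frac{n^2}{D^2}.
\end{equation}
So any circuit of size $O(LR\sqrt n)$ and duration $O(LR)$ fits within the bounds of Proposition \ref{p4.1}. We set
\begin{equation}\label{4.2}
\Omega=\frac{24n}R,\qquad\ell=\frac{2\pi}\Omega,\qquad s=\frac\ell{6\sqrt L},\qquad\gamma(x)=(\pi s^2)^{-1/4}e^{-x^2/2s^2}.
\end{equation}
Note that $r\ell\le1$ and $(s\Omega)^2=\pi^2/(9L)$. Let $\gamma_0$ be the restriction of $\gamma$ to $[-\ell/4,\ell/4]$, normalized in $L^2$. Since $\ell^2/16s^2>2L$, we have $\Vert\gamma-\gamma_0\Vert\le2\eta$.

\subsection{Encoding into a comb.}

\begin{prop}\label{p4.2}
There are points $x_i=x_0+ir\ell$, $1\le i\le M$, with $M=O(n/D)$ and $|x_i|=O(R)$, such that the following holds with
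$$\cV=\cK\otimes{\rm span}\{\gamma_0(\cdot-x_i):1\le i\le M\}.$$
There are an isometry $B:\cF_n\to\cV$, which is not onto, and a circuit $W_{\rm enc}$ of size $O(LR\sqrt n)$ and duration $O(LR)$, such that $\Vert W_{\rm enc}\iota-B\Vert=O(L\eta)$.
\end{prop}

{\it Proof.} Let $\psi\in\cF_n$ be a unit vector. The circuit will not depend on $\psi$, and all the estimates are uniform in $\psi$. The memory stays in its initial state until Step 4.

{\it Step 1. Stretching.} We have $\Vert q^L\psi\Vert\le(4n)^{L/2}$, and $\cF_n$ is invariant under $e^{i\theta N}$. By Markov's inequality, for all real $\alpha$ and $\beta$,
\begin{equation}\label{4.3}
\Big\Vert1\Big(|\alpha q+\beta p|>6\sqrt{n(\alpha^2+\beta^2)}\Big)\psi\Big\Vert\le\eta.
\end{equation}
Set $\lambda=R/\sqrt n\ge1$ and $S=e^{-iq^2/2\lambda}\,e^{-i\lambda p^2/2}$. Then $S^*qS=q+\lambda p$ and $S^*pS=-q/\lambda$. By (\ref{4.3}), the function $\phi=S\psi$ satisfies
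\begin{equation}\label{4.4}
\Vert1(|q|>9R)\phi\Vert\le\eta,\qquad\Vert1(|p|>\Omega/4)\phi\Vert\le\eta.
\end{equation}
The function $e^{-i\lambda x^2\sigma_z/2}$ is $(6\sqrt n,1/(12R))$-admissible on $[-6\sqrt n,6\sqrt n]$. The function $e^{-ix^2\sigma_z/2\lambda}$ is $(9R,1/(18\sqrt n))$-admissible on $[-9R,9R]$. We apply Proposition \ref{p3.3} to the first with $X=p$, then to the second with $X=q$. In view of (\ref{4.3}) and (\ref{4.4}), this maps $\ket0\otimes\psi$ to $\ket0\otimes\phi+O(\eta)$. The size is $O(LR\sqrt n)$ and the duration is $O(LR)$.

{\it Step 2. Copies in momentum.} Set $\phi_0=1(|p|\le\Omega/4)\phi$. With the unitary Fourier transform, define
$$w_k(\xi)=\sqrt\Omega\ \widehat\gamma(\xi+k\Omega)=\sqrt\Omega\,(s^2/\pi)^{1/4}e^{-s^2(\xi+k\Omega)^2/2},\qquad k\in\Z.$$
For real $\xi$ with $|\xi|\le\Omega/4$, the Poisson formula and a Gaussian tail bound give
\begin{equation}\label{4.5}
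\sum_{k\in\Z}w_k(\xi)^2=\sum_{j\in\Z}e^{-9Lj^2}e^{ij\ell\xi}=1+O(\eta^2),\qquad\sum_{|k|>2L}w_k(\xi)^2=O(\eta^2).
\end{equation}
Set $c_k=w_k\big(\sum_{|j|\le2L}w_j^2\big)^{-1/2}$ for $|k|\le2L$, and $c_k=0$ otherwise. We are going to prepare $\ket0\otimes\Phi$, where
\begin{equation}\label{4.6}
\widehat\Phi(\xi+k\Omega)=c_k(\xi)\,\widehat\phi_0(\xi),\qquad|\xi|\le\Omega/2,\quad k\in\Z.
\end{equation}

Define $\theta_{2L}=\pi/2$ and, for $-2L\le k<2L$,
$$\theta_k(\xi)=\arctan\big(Y_k(\xi)^{-1/2}\big),\qquad Y_k(\xi)=\sum_{j=k+1}^{2L}\frac{w_j(\xi)^2}{w_k(\xi)^2}.$$
Then $\sin\theta_k\prod_{j<k}\cos\theta_j=c_k$. If $\xi$ is complex with $|{\rm Im}\,\xi|<\Omega/10$, the argument of each term of $Y_k$ is at most $2s^2\Omega(j-k)|{\rm Im}\,\xi|\le4\pi^2/45<\pi/3$ in absolute value. So $Y_k^{-1/2}$ lies in the sector $|\arg z|<\pi/6$. In this sector, $\arctan$ is holomorphic and $|{\rm Im}\arctan z|\le\frac14\log3$. Thus $\theta_k$ is holomorphic in the strip, with $|{\rm Im}\,\theta_k|\le1$.

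We flip the coin to $\ket1$. Then, for $k=-2L,\dots,2L$ in this order, we perform two operations, with $y_k=(k+2L)\Omega/2$.

i) We apply $e^{i\theta_k(p-y_k)\sigma_y}$ on the momentum window of center $y_k$ and half width $\Omega/4$. We apply the identity on the windows of the same width with centers $y_k-(k-j)\Omega$, $-2L\le j<k$.

ii) If $k<2L$, we apply $e^{-i\Omega\sigma_z\otimes q/2}$. This adds $\Omega/2$ to the momentum on $\ket1$ and subtracts $\Omega/2$ on $\ket0$.

Start from $\ket1\otimes\phi_0$. By induction, just before operation i) of stage $k$, the component on $\ket1$ lies in the window of center $y_k$, and the component on $\ket0$ lies in the other listed windows. Since $e^{i\theta\sigma_y}\ket1=\cos\theta\,\ket1+\sin\theta\,\ket0$, stage $k$ transfers the amplitude $c_k\widehat\phi_0$ to $\ket0$. This piece then moves $2L-k$ times by $-\Omega/2$, and ends in the window of center $k\Omega$. After the last stage nothing remains on $\ket1$, and we have obtained (\ref{4.6}).

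The function in i) is $(3L\Omega,\Omega/10)$-admissible on the union of the windows. So Proposition \ref{p3.3} realizes the whole step with error $O(L\eta)$ and size $O(L^3)$. The gates involving $p$ have total duration $O(L^2/\Omega)=O(R)$, and those involving $q$ have total duration $2L\Omega=O(LR)$.

{\it Step 3. Identification of the comb.} By (\ref{4.5}), replacing $c_k$ by $w_k$ in (\ref{4.6}) changes $\Phi$ by $O(\eta)$. Expand $\widehat\phi_0$ on $[-\Omega/2,\Omega/2]$ as $\Omega^{-1/2}\sum_ju_je^{-ij\ell\xi}$. The sequence $u$ is linear in $\psi$ and $\Vert u\Vert_{\ell^2}\le1$. After the replacement, $\Phi$ becomes $\sum_ju_j\gamma(\cdot-j\ell)$.

The $L^2$ norms of $\gamma-\gamma_0$ on the intervals $[(j-\frac12)\ell,(j+\frac12)\ell]$ have a sum $O(\eta)$. By Young's inequality, we may replace $\gamma$ by $\gamma_0$ with a further error $O(\eta)$. The actual state after Step 2 is therefore
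\begin{equation}\label{4.7}
\ket0\otimes\sum_{j\in\Z}u_j\,\gamma_0(\cdot-j\ell)+O(L\eta).
\end{equation}

A gate $e^{itZ\otimes p}$ enlarges the support in $q$ by at most $|t|$, and the other gates do not enlarge it. By (\ref{4.4}) and the last sentence of Step 2, the actual state is within $O(\eta)$ of a vector supported in $|q|\le CR$. The functions $\gamma_0(\cdot-j\ell)$ are orthonormal with disjoint supports. Hence we can restrict the sum in (\ref{4.7}) to $|j|\le J$, with $J=O(R/\ell)=O(n)$, and the error is still $O(L\eta)$.

Since the circuit is unitary, the singular values of the linear map $\psi\mapsto(u_j)_{|j|\le J}$ are $1+O(L\eta)$. For $L_0$ large, we can replace this map by the isometry of its polar decomposition, again with an error $O(L\eta)$.

{\it Step 4. Use of the memory.} If $r=1$, the construction is finished. If $r\ge2$, write $j=ri+\mu$ with $0\le\mu<r$. On the interval $|q-j\ell|\le\ell/4$, we apply a matrix of $SU(2r)$ which sends $\ket0\otimes\ket0$ to $\ket0\otimes\ket\mu$. This function is $(CR,\ell/5)$-admissible on the union of these intervals for $|j|\le J$. It costs a size $O(Ln)$ and a duration $O(L/\ell)=O(LR)$, with error $O(\eta)$.

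Next we translate the component $\ket\mu$ by $-(\mu-\frac{r-1}2)\ell$. If $\sigma_z^{(b)}$ is the Pauli matrix of the $b$-th binary digit of $\mu$, then $\mu-\frac{r-1}2=-\sum_b2^{b-1}\sigma_z^{(b)}$. So this translation is a product of $\log_2r$ conditional displacements, of total duration at most $1$. The $r$ teeth with the same index $i$ now sit at the same point $(ri+\frac{r-1}2)\ell$.

After renumbering, we obtain the points $x_i$ and the isometry $B$. The coin is in the state $\ket0$ on the range of $B$, so $B$ is not onto. The bounds on size and duration follow from (\ref{4.1}). \hfill$\Box$

\subsection{Unitary operators on the comb.}

We split $\cV$ into $2M$ blocks of dimension $r$,
$$\cV_{2i-1}=\ket0\otimes\C^r\otimes\gamma_0(\cdot-x_i),\qquad\cV_{2i}=\ket1\otimes\C^r\otimes\gamma_0(\cdot-x_i).$$
A \emph{layer} is an operator which acts by an element of $SU(2r)$ on each pair $\cV_j\oplus\cV_{j+1}$, where $j$ runs over the indices of one given parity, and by the identity on the unpaired blocks.

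\begin{prop}\label{p4.3}
i) Every $V\in SU(\cV)$ is a product of at most $4M$ layers.

ii) Every layer is realized on $\cV$, with error $O(\eta)$, by a circuit of size $O(Ln/D)$ and duration $O(Ln/(DR))$.
\end{prop}

{\it Proof.} i) This is the triangular scheme of \cite{Rec}, in blocks, with the parallel ordering of \cite{SK}. For $1\le j<i\le2M$, let the operation $(i,j)$ multiply the block rows $i-1$ and $i$ on the left by a matrix of $SU(2r)$. We choose it so that the block $(i,j)$ becomes zero and the block $(i-1,j)$ becomes upper triangular with nonnegative diagonal. This is a QR factorization, whose determinant can be adjusted by a phase on the last row.

We perform this operation at the time $2M-i+2j-1$, which lies between $1$ and $4M-3$. Simultaneous operations have distinct indices $i$ of the same parity, so they form a layer. The operations $(i+1,j)$ and $(i-1,j-1)$, when they exist, take place at the preceding time. Hence both rows already vanish in the block columns to the left of $j$, and no zero is destroyed later. At the end the matrix is unitary, and its first $2M-1$ block columns are upper triangular with nonnegative diagonal. It thus equals ${\rm diag}(I,\dots,I,V')$ with $V'\in SU(r)$, which is one more layer. Since the inverse of a layer is a layer, i) is proved.

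ii) A layer on the pairs $\cV_{2i-1}\oplus\cV_{2i}$ is a function of $q$ which is constant on each interval $|q-x_i|\le\ell/4$. It is $(CR,r\ell/5)$-admissible on the union of these intervals, because $\ell/4+r\ell/5<r\ell/2$. As $1/(r\ell)=O(n/(DR))$, Proposition \ref{p3.3} gives the result.

For the other parity, we first apply $e^{ir\ell\sigma_z\otimes p/2}$. This brings both $\cV_{2i}$ and $\cV_{2i+1}$ to the point $x_i+r\ell/2$. We proceed as before, with the identity at the two end points, and we undo the displacement. The additional duration is $r\ell\le1\le n/(DR)$. \hfill$\Box$

{\it Proof of Proposition \ref{p4.1}.}

{\it Step 1.} Let $V$ be equal to $BUB^*$ on the range of $B$. On the orthogonal complement of this range in $\cV$, let it be a scalar of modulus one chosen so that $\det V=1$. Then $VB=BU$. Proposition \ref{p4.3} provides a circuit $W_{\rm net}$, made of $O(n/D)$ layers, which realizes $V$ on $\cV$ with error $O(n\eta)$. We set
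$$W=W_{\rm enc}^{-1}\,W_{\rm net}\,W_{\rm enc}.$$
We have
$$\Vert W\iota-\iota U\Vert=\Vert W_{\rm net}W_{\rm enc}\iota-W_{\rm enc}\iota U\Vert\le\Vert W_{\rm net}B-VB\Vert+O(L\eta)=O(n\eta).$$
The inverse of a circuit is a circuit with the same size and duration. So the size and the duration of $W$ are as stated.

{\it Step 2.} It remains to bound the photon number. The circuit $W_{\rm enc}$ has duration $O(LR)$. By Proposition \ref{p2.1} with $m=L$, the required estimate holds during $W_{\rm enc}$. At any time during $W_{\rm enc}^{-1}$, the state is within $O(n\eta)$ of an intermediate state of $W_{\rm enc}$ with input $\iota U\psi$. So the estimate holds there too.

At the beginning of each layer, the state is within $O(n\eta)$ of a unit vector of $\cV$, and a layer has duration $O(LR)$. By Proposition \ref{p2.1}, it is enough to show that the unit vectors of $\cV$ are within $O(n\eta)$ of the range of $\Pi_{E'}$, for some $E'=O(L^2R^2)$. Such a vector is $\sum_iv_i\otimes\gamma_0(\cdot-x_i)$ with $\sum_i\Vert v_i\Vert\le\sqrt M$. We may replace $\gamma_0$ by $\gamma$. The translation by $x_i$ is the result of a protocol of duration $O(R)$, to which Proposition \ref{p2.1} applies again. So we only need to consider $\gamma$ itself. This function is even, and
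$$|\langle h_{2j},\gamma\rangle|^2=\sqrt{1-\tau^2}\,\binom{2j}j4^{-j}\tau^{2j},\qquad\tau=\frac{1-s^2}{1+s^2}\le e^{-2s^2}.$$
Since $\binom{2j}j4^{-j}$ is decreasing, $\Vert(I-\Pi_{2j})\gamma\Vert\le\tau^j$. This is at most $\eta$ once $2j\ge L/s^2$. Finally, $L/s^2=36L^2/\ell^2=O(L^2R^2)$ by (\ref{4.1}). \hfill$\Box$

{\it Proof of Theorem \ref{t1.3}.} Let $L=\lceil C_0\Lambda\rceil$ and $n'=d+L^2$, where $C_0\ge1$ is a large universal constant. Then $n\le n'=O(n)$, and $R'=R\sqrt{n'/n}$ lies between $\sqrt{n'}$ and $n'/D$. We extend $U$ by the identity to $\cF_{n'}$ and apply Proposition \ref{p4.1} with $n'$ and $R'$. For $C_0$ large enough, $L\ge L_0$ and both errors $O(n'e^{-L})$ are at most $\eps d^{-3}$. \hfill$\Box$

\section{Lower bounds.}\label{s5}

\begin{prop}\label{p5.1}
For any $d\times d$ matrix $A$, the set of $U\in U(d)$ with $\Vert U-A\Vert\le1/8$ has Haar measure at most $2^{-2d(d-1)}$.
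\end{prop}

{\it Proof.} If this set contains $U_0$, each column $u$ of any of its elements is within $1/4$ of the corresponding column $v$ of $U_0$. This implies $|\langle u,v\rangle|^2\ge1-1/16$. Given the first $j$ columns of a Haar distributed matrix, the next one is uniform on the unit sphere of a complex space of dimension $d-j$. The conditional probability of this inequality is then at most $16^{-(d-j-1)}$. We take the product over $0\le j\le d-1$. \hfill$\Box$

{\it Proof of Theorem \ref{t1.4}.} We show that the operators $U$ for which i) or ii) fails are covered by few balls of radius $1/8$. The constant $c\le1$ is small and $d_0$ is large.

{\it Step 1.} Fix an integer $E\ge d$. Consider the protocols which use fewer than $E$ photons and have duration at most
$$T_E=\frac{2c\,d^2}{D^2\sqrt E\,\log^2d}.$$
Extending $G$ by zero, we may assume that the duration is $T_E$. Set $K=\lceil3\log_2d\rceil\le E$. We divide $[0,T_E]$ into $M=\lceil20T_E\sqrt E/K\rceil\le d^2$ equal intervals, with end points $t_j$. Let $Y_j=\Pi_EW(t_j,t_{j-1})\Pi_E$, and include the factor $\Theta\otimes I$ in $Y_M$. These contractions belong to the set $\cY$ of Proposition \ref{p2.2}.

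By (\ref{1.3}), inserting $\Pi_E$ at one of the times $t_j$ changes the result by at most $d^{-3}$. Inserting these projections from the last time to the first, we get
$$\Vert\iota^*W\iota-\iota^*Y_M\cdots Y_1\iota\Vert\le Md^{-3}.$$
Replace each $Y_j$ by a nearest point $Y_j'$ of the net of Proposition \ref{p2.2}. If the protocol implements $U$ within $1/10$, then
$$\Vert U-\iota^*Y_M'\cdots Y_1'\iota\Vert\le\frac1{10}+Md^{-3}+M2^{2-K}\le\frac1{10}+\frac5d\le\frac18.$$
The number of possible products is at most
$$\exp(CMD^2K^3)\le\exp\Big(C'D^2\big(T_E\sqrt E\,K^2+K^3\big)\Big)\le2^{d^2/2},$$
where we have used $D^2\le d$.

{\it Step 2.} Suppose that a protocol violates (\ref{1.5}). Since $\Pi_E=\Pi_{\lceil E\rceil}$, we may replace $E$ by $\lceil E\rceil$, and then $T\le T_E$. Condition (\ref{1.3}) at $t=0$ forces $E\ge d$. By (\ref{2.3}), there is an integer $E_1$, with $4d^2\le E_1=O(d^2)$, such that every protocol of duration at most $d$ uses fewer than $E_1$ photons. If $E>E_1$, then $T\le T_{E_1}\le d$, and we may replace $E$ by $E_1$. So only $O(d^2)$ values of $E$ have to be considered in Step 1.

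{\it Step 3.} Consider the circuits (\ref{1.2}) of duration at most $d^{10}$ and size $m\le cd^2/(D^2\log d)$. Adding trivial gates, we may assume that $m$ is the integer part of this bound. By (\ref{2.2}), all the intermediate states $\Psi$ with normalized input in $\cF_d$ satisfy $\Vert q\Psi\Vert+\Vert p\Psi\Vert=O(d^{10})$. Rounding one $t_j$ to a multiple of $d^{-13}$ therefore produces an error $O(d^{-3})$. We also replace each $\Theta_j$ by a point of a $d^{-3}$-net of $U(D)$, which can be chosen with $\exp(O(D^2\log d))$ elements. Making these changes from the last gate to the first, we find a total error $O(1/d)$. The number of rounded circuits is $\exp(O((m+1)D^2\log d))\le2^{d^2/2}$.

Altogether, the exceptional operators lie in $O(d^2)\,2^{d^2/2}$ balls of radius $1/8$. By Proposition \ref{p5.1}, the union of these balls has measure at most $2^{-d^2}$. \hfill$\Box$

\section{Applications to optimal times.}\label{s6}

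\subsection{Unrestricted photon number.}

{\it Proof of Theorem \ref{t1.5}.} Take $\eps=1/10$ in Theorem \ref{t1.3}, so that $n=O(d)$. If $D\le\sqrt n$, the choice $R=n/D$ gives a duration $O(d\log d/D)$. If $D>\sqrt n$, we use only a part of the register, of dimension between $\sqrt n/2$ and $\sqrt n$. This gives a duration $O(\sqrt d\log d)$, and the upper bound is proved.

For the lower bound, let first $U$ send $h_0$ to $h_{d-1}$. By (\ref{2.2}) with $m=n=1$, a protocol which implements $U$ within $1/10$ satisfies $1+T\ge\frac9{10}\sqrt{d-1}$. This proves (\ref{1.6}) when $y=d/(D\log d)$ is at most $\sqrt d$.

If $y>\sqrt d$, then $D\le\sqrt d$. Let $U$ be outside the exceptional set of Theorem \ref{t1.4}. By (\ref{2.3}) and (\ref{1.5}), we have $T(T+y)\ge cy^2$. After a change of the constant $c$, this gives
\begin{equation}\label{6.1}
T\ge\frac{c\,d}{D\log d},
\end{equation}
and the proof is complete. \hfill$\Box$

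\subsection{The Jaynes--Cummings model.}

Let $D=2$ and $\sigma_\pm=(\sigma_x\pm i\sigma_y)/2$. In the frame rotating with the oscillator, the controlled Jaynes--Cummings Hamiltonian is
\begin{equation}\label{6.2}
H_0(t)\otimes I+g\,H_{JC},\qquad H_{JC}=\sigma_-\otimes a^*+\sigma_+\otimes a=\frac{\sigma_x\otimes q-\sigma_y\otimes p}{\sqrt2}.
\end{equation}
Here $g>0$ is fixed. The drive $H_0(t)$ is arbitrary and may include instantaneous rotations of the qubit.

\begin{theo}\label{t6.1}
With the notations of Theorem \ref{t1.3}, every $U\in U(d)$ can be implemented within $\eps$ by (\ref{6.2}) in a time at most $Cg^{-1}n\Lambda$. Conversely, if $d\ge d_0$, every $U$ outside a set of Haar measure at most $2^{-d^2}$ needs a time at least $c\,g^{-1}d/\log d$ to be implemented within $1/10$.
\end{theo}

{\it Proof.} By a change of time scale, we may take $g=1$. An evolution under (\ref{6.2}) is a protocol, so the lower bound is (\ref{6.1}).

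For the upper bound, observe that
$$\tfrac12(H_{JC}+\sigma_xH_{JC}\sigma_x)=\frac{\sigma_x\otimes q}{\sqrt2},\qquad\tfrac12(H_{JC}+\sigma_yH_{JC}\sigma_y)=-\frac{\sigma_y\otimes p}{\sqrt2}.$$
The right hand sides are essentially selfadjoint on the vectors with finitely many photons. We use Trotter's theorem \cite[Theorem VIII.31]{RS}: if $A$ and $B$ are selfadjoint and $A+B$ is essentially selfadjoint on $D(A)\cap D(B)$, then $(e^{itA/k}e^{itB/k})^k$ converges strongly to $e^{it\overline{(A+B)}}$. It shows that each gate $e^{itZ\otimes X}$ is a strong limit of evolutions under (\ref{6.2}) of duration $\sqrt2\,|t|$. The same is then true of a circuit, with the duration multiplied by $\sqrt2$. On the finite dimensional range of $\iota$, the convergence holds in norm. We conclude by Theorem \ref{t1.3}, with $\eps/2$ in place of $\eps$ and the largest allowed value of $R$. \hfill$\Box$

Theorem \ref{t6.1} concerns the time only. The bound (\ref{1.4}) on the number of gates is for conditional displacements, and we do not claim it for Jaynes--Cummings pulses.

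\end{document}
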